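# The critical values of 1-independent percolation on lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a tree, the parameter above which every 1-independent bond percolation percolates is an explicit function of the branching number. We determine which numbers in $[7/10,3/4)$ occur as this critical value on periodic graphs: they are exactly the upper limits of computable sequences of rationals. Each of them occurs on a $\mathbb Z^4$-periodic graph. In particular, there is a lattice whose critical value is not the limit of any computable sequence. The proof combines finite networks operating just below Shearer's threshold $3/4$, a rigidity theorem for blocking surfaces, and a graph that computes its own finite-volume blocking probabilities.

**Keywords:** 1-independent percolation, critical value, periodic graph, computability, tilings.

**MSC 2020:** 60K35 (primary), 82B43, 03D78.

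## 1 Introduction

Suppose that edge sets without a common endpoint are independent, and that nothing else is known about the dependence in a percolation on $G$. The edge probability needed to force an infinite cluster is then a number $p_{max}(G)$. Many renormalization arguments end with a bound on it, and one would like to read it off from the graph.

On trees this is possible. Lyons [12] expressed the threshold of independent percolation through the branching number, and Balister & Bollobás [1] did the same for $p_{max}$. Mathieu & Temmel [13] studied longer dependence ranges and explained the role of Shearer's measure [16].

No such description is known on lattices. Balister & Bollobás asked for $p_{max}(\mathbb Z^2)$, and the available bounds rest on explicit constructions and finite computations [3, 4, 6]. One may hope that ever larger computations determine the critical value of any lattice, as they do for independent percolation on $\mathbb Z^d$ [9].

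In section 3 we show that this fails, and we characterize the critical values that do occur in an interval. Section 4 supplies two finite networks through which 1-independence encodes discrete choices. Section 5 assembles them into a lattice and determines its critical value.

## 2 Setup and previous results

A bond percolation, or *model*, on a locally finite graph $G$ is *1-independent* iff edge sets without a common endpoint have independent states. Let $\mathcal C_p(G)$ be the class of such models in which every edge is open with probability at least $p$. A model *percolates* iff it has an infinite open cluster with positive probability. Set
$$p_{max}(G):=\inf\{p:\text{ every model in }\mathcal C_p(G)\text{ percolates}\}.$$
Requiring marginals equal to $p$ gives the same number.

Two operations preserve 1-independence. One may place independent 1-independent models on disjoint edge sets and open all other edges. One may also *$\varepsilon$-thin* a model by closing each edge independently with probability $\varepsilon$, which maps $\mathcal C_p$ into $\mathcal C_{p-\varepsilon}$.

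A connected, locally finite graph is *$\mathbb Z^d$-periodic* iff $\mathbb Z^d$ acts freely on it by automorphisms with finitely many orbits. Such a graph has a finite description. A real number is *$\Pi_2$* iff it is the upper limit of a computable sequence of rationals. Some $\Pi_2$ numbers are not the limit of any such sequence [19].

**Theorem 1** ([1]). *A tree with branching number $b$ has $p_{max}=1-(b-1)/b^2$ if $b\le2$, and $p_{max}=3/4$ if $b\ge 2$.*

For the square lattice, Balister, Johnston, Savery & Scott [4] prove $0.5551<p_{max}(\mathbb Z^2)\le0.8457$. We use one exact result of Day, Falgas-Ravry & Hancock.

**Theorem 2** ([6]). *Let $p\ge1/2$ and $\theta:=(1+\sqrt{2p-1})/2$. Under every model in $\mathcal C_p(K_w)$, the open subgraph of the complete graph $K_w$ is connected with probability at least $\theta^w+(1-\theta)^w$.*

For a finite graph and rational $p$, the class $\mathcal C_p$ is a compact semialgebraic set defined over $\mathbb Q$. Statements about extremal probabilities in it are therefore decidable, by Tarski's theorem [17].

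The model for our characterization is Hochman & Meyerovitch's description of the entropies of multidimensional shifts of finite type [10]. Undecidability is known for freezing cellular automata with random initial states [15], and uncomputability has been announced for bootstrap percolation [2]. In those settings the local rule is part of the input. Here the only input is a graph.

## 3 Main results

**Theorem 3.** *For $\alpha\in[7/10,3/4)$ the following are equivalent:*

1. *$\alpha=p_{max}(G)$ for some periodic graph $G$.*
2. *$\alpha=p_{max}(G)$ for some $\mathbb Z^4$-periodic graph $G$.*
3. *$\alpha$ is $\Pi_2$.*

*The implication from 1 to 3 holds for every $\alpha$.*

Up to rational translation, the critical values of lattices are thus precisely the $\Pi_2$ numbers. The substance of the theorem lies in the following uniform statement.

**Theorem 4.** *Every $\alpha\in[7/10,3/4)$ lies in the interior of a rational interval $[p_-,p_*]$ with the following property. There is an algorithm which turns any program for a sequence of rationals $r_1,r_2,\ldots\in[p_-,p_*]$ into a $\mathbb Z^4$-periodic graph $G$ with*
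$$p_{max}(G)=\limsup_{m\to\infty}r_m .$$

**Corollary 5.**

(a) *There is a $\mathbb Z^4$-periodic graph whose critical value is not the limit of any computable sequence of rationals. In particular, no algorithmic scheme of upper bounds or of lower bounds converges to it.*

(b) *There are rationals $a<b$ such that no algorithm, even with an oracle for the halting problem, distinguishes periodic graphs with $p_{max}=a$ from those with $p_{max}=b$.*

Passing to line graphs gives theorem 4 and corollary 5 for 1-independent site percolation too.

The idea is as follows. Below $3/4$, a model can cut a suitable finite network with certainty. We arrange that it must choose its cuts in advance and that neighbouring choices obey tiling rules. The only large enclosures it can then afford are boundaries of simplices. The tiles permit a sparse sequence of sizes $n_\nu$ and force $m_\nu$ holes into the $\nu$-th enclosure. Holes have to be plugged by chance.

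Let $B_\nu(p)$ be the best probability of blocking at size $n_\nu$. Then $p_{max}$ is the point at which $\sum_\nu B_\nu(p)$ starts to converge. We have no formula for $B_\nu$, but the program in the tiles can compute it. The program keeps $m_\nu=m$ until the corresponding terms $B_\nu(r_m)$ add up to $1$. Increasing the parameter by a fixed amount multiplies these terms by a factor exponentially small in $m$. This places the threshold at $\limsup r_m$.

## 4 Gates and nodes

### 4.1 Parameters and giants

Put $q:=1-p$ and take $\theta$ from theorem 2, so that $2\theta(1-\theta)=q$. Define
$$\xi_0:=\theta,\qquad \xi_j:=1-q/\xi_{j-1}.$$
This is Shearer's recursion along a path [11, 13]. Note that $\xi_1=2\theta-1$.

At $p=\alpha$ we have $1/4<q\le3/10$, so the sequence drops by at least $q-1/4$ per step while it is positive. Let $h$ be the first index with $\xi_h<1/2$. Then $h\ge2$ and $\xi_h\ge1-2q\ge2/5$. By continuity there are rationals $p_-<\alpha<p_*<p_+<3/4$ such that, throughout $[p_-,p_+]$,
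$$\xi_0,\dots,\xi_h>0,\qquad \xi_h<\tfrac12,\qquad \xi_h^2<q<2\xi_h^2,\qquad\theta>\tfrac45. \tag{1}$$

"Joined" means joined by an open path. The *giant* of an $N$-clique is its open component with more than $N/2$ vertices, and is empty if there is none. In this section $p=p_-$ unless stated otherwise, and $o(1)$ refers to $N\to\infty$, uniformly over $\mathcal C_{p_-}$.

**Lemma 6.** *With probability $1-o(1)$, the giant of an $N$-clique has at least $(\theta-o(1))N$ vertices, and the giants of two completely adjacent $N$-cliques are joined. A further vertex adjacent to a whole $N$-clique has an open edge to its giant with probability at least $\xi_1-o(1)$.*

*Proof.* The numbers of closed edges inside a clique and between two cliques have variance $O(N^3)$. Their densities are therefore at most $q+o(1)$ with high probability.

Let the largest component have $xN$ vertices. The density of open edges is at most $1/2$ if $x\le1/2$, and at most $x^2+(1-x)^2$ otherwise. This gives the first claim. The second follows from $\theta^2>q$.

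The further vertex has at most $qN$ closed edges on average. By Markov's inequality it misses the giant with probability at most $q/\theta+o(1)$. ∎

### 4.2 Gates

**Model 7.** A *leg* from an $N$-clique $Q$ to a vertex $u$ consists of a new $N$-clique $P$, completely adjacent to $Q$, and a path $w_1\cdots w_h=u$ with $w_1$ adjacent to all of $P$. Fix four disjoint $N$-cliques $Q_1,\dots,Q_4$, the *terminals*. A *cell* consists of an edge $uu'$, legs from $Q_1,Q_2$ to $u$, and legs from $Q_3,Q_4$ to $u'$. A *gate* consists of $M$ cells which share only the terminals. Its two *pairs* are $(Q_1,Q_2)$ and $(Q_3,Q_4)$.

**Proposition 8.** *For every $\delta>0$ there is an $M$ such that, for all large $N$:*

(a) *For each model in $\mathcal C_{p_-}$ there is a pair whose giants are joined with probability at least $1-\delta$.*

(b) *Colour the terminals black and white so that at least one pair is monochromatic. Then some model in $\mathcal C_{p_+}$ has all edges inside terminals open and never joins terminals of different colours.*

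*Proof.* (a) In one leg, let $E_j$ be the event that $w_1$ has an open edge to the giant of $P$ and that $w_1\cdots w_j$ is open. Let $E_0$ be the sure event. By 1-independence,
$$\mathbb P(E_j)\ge\mathbb P(E_{j-1})-q\,\mathbb P(E_{j-2}).$$
With lemma 6 this gives $\mathbb P(E_j)/\mathbb P(E_{j-1})\ge\xi_j-o(1)$.

In one cell, let $D_i$ be the event $E_h$ for leg $i$, and let $E$ be the intersection of the four events $E_{h-1}$. Then $\mathbb P(E)$ is bounded away from zero and $E$ is independent of the edge $uu'$. By independence on disjoint vertex sets,
$$\mathbb P(E\cap D_1\cap D_4)+\mathbb P(E\cap D_2\cap D_3)\ge(2\xi_h^2-o(1))\,\mathbb P(E). \tag{2}$$

For a small constant $\gamma$, define a graph $\Gamma$ on $\{1,2,3,4\}$. It contains $ij$ iff the giants of $P_i$ and $P_j$ are joined within the cell, avoiding the terminals, with probability at least $\gamma$.

Suppose that $\Gamma$ connects neither $1$ to $2$ nor $3$ to $4$. After possibly exchanging $3$ and $4$, it contains none of $12,14,23$. The left side of (2) is then at most $q\,\mathbb P(E)+3\gamma$. For small $\gamma$ this contradicts (1).

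At least $M/64$ cells have the same $\Gamma$, and the cells without their terminals are independent. Each edge of this $\Gamma$ is thus realized in some cell with probability at least $1-(1-\gamma)^{M/64}$. Lemma 6 joins the giants of the $P_i$ to those of the terminals.

(b) Now let $p=p_+$, and let $Q_3,Q_4$ have the same colour. Vertices are *alive* independently of each other: surely in a terminal, with probability $\theta$ in $P$, and with probability $\xi_j$ at $w_j$.

The vertices $u$ and $u'$ need such an event for each of their two legs. Take the two events equal if the corresponding terminals have the same colour, and disjoint otherwise. This is possible since $\xi_h<1/2$. Close exactly the following edges:

- an edge inside $P\cup Q$ with exactly one end alive;
- any other edge of a leg whose end nearer to $Q$ is alive and whose other end is not;
- $uu'$, if $u'$ is alive and $u$ is alive for a leg whose colour differs from that of $Q_3$.

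The probabilities of these events are $2\theta(1-\theta)$, $1-\theta$, $\xi_{j-1}(1-\xi_j)$, $\xi_h^2$ or $0$. All are at most $q$.

A self-avoiding open path between two terminals, with no terminal vertex in its interior, runs through two legs. All its vertices in either leg are alive for that leg. For terminals of different colours, this is excluded at $u$ or at $uu'$. ∎

### 4.3 Nodes

Vertices outside the giants might carry long clusters of their own. The next network prevents this.

**Model 9.** A *stage* between $N$-cliques $Q,Q'$ contains a $w$-clique, its *neck*. Each neck vertex $v$ is adjacent to all of two new $N$-cliques $P_v$ and $P'_v$. These are completely adjacent to $Q$ and $Q'$ respectively. A *node* consists of a central $N$-clique and $t$ arms, each a chain of $\lceil(5/4)^w\rceil$ stages. The last cliques of the arms are its *terminals*.

**Proposition 10.** *For all $t$ and $\delta>0$ there is a $w$ such that the following holds for all large $N$. Under each model in $\mathcal C_{p_-}$, with probability at least $1-\delta$, the node has an open cluster which contains the nonempty giants of all terminals and every open path between distinct terminals.*

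We call this cluster the *core*.

*Proof.* Independently of each other, the neck vertices $v$ have open edges to the giants of both $P_v$ and $P_v'$ with probability at least $2\xi_1-1-o(1)$. A stage has no such vertex with probability at most $(4(1-\theta)+o(1))^w$. By theorem 2, the necks are connected independently with probability at least $\theta^w$.

We have $4(1-\theta)<4/5<\theta$. For large $w$ and then large $N$, it is therefore likely that all giants lie in one cluster which meets every neck, and that every arm has a connected neck. A path between distinct terminals passes through such a neck. ∎

By Tarski's theorem, gates and nodes with these properties and a common $N$ can be found by search.

## 5 Proofs

### 5.1 Proof outline of theorems 3 and 4

Section 5.2 builds a graph from a program and associates a deterministic labelling with every model on it. Section 5.3 studies such labellings. Section 5.4 shows that large finite clusters look like unions of simplices of the permitted sizes. Section 5.5 chooses the program and proves the lower bound in theorem 4, and section 5.6 proves the upper bound. The remaining statements follow quickly.

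*Proof of theorem 3.* Clearly 2 implies 1. For 3 implies 2, truncate the sequence to $[p_-,p_*]$ and apply theorem 4.

Let $G$ be periodic and fix a vertex. Let $f(R,R',p)$ be the maximal probability in $\mathcal C_p(G)$ that the ball of radius $R$ around it is not joined to the complement of the ball of radius $R'$. A nonpercolating model in $\mathcal C_p(G)$ exists iff
$$\forall R\ \exists R':\quad f(R,R',p)\ge1/2.$$
Necessity is clear. For sufficiency, use independent optimal models on disjoint annuli.

List the rationals of $[0,1]$ as $s_1,s_2,\dots$, each infinitely often. Search through all pairs $(R,R')$, and print $s_R$ the first time that $f(R,R',s_R)\ge1/2$ is verified for this $R$. Zero and every rational below $p_{max}$ are printed infinitely often. For $p>p_{max}$, monotonicity shows that only finitely many printed terms exceed $p$. The printed sequence thus has upper limit $p_{max}$. ∎

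*Proof of corollary 5.* For (a), take a $\Pi_2$ number which is not a computable limit and translate it by a rational into $[7/10,3/4)$.

For (b), take $a<b$ in $(p_-,p_*)$. Let $r_m=b$ if a given machine prints a symbol at time $m$, and $r_m=a$ otherwise. Whether a machine prints infinitely often cannot be decided with a halting oracle [14]. ∎

### 5.2 The graph

From now on, $C$ and $\kappa$ denote positive absolute constants which may change from line to line.

#### 5.2.1 Shells and tiles

Let $\mathbb L:=\{x\in\mathbb Z^5:\sum x_i=0\}\cong\mathbb Z^4$. Its points are *sites*. Two sites form a *link* iff they differ by some $e_i-e_j$, so each site lies on 20 links. Distances and diameters refer to the maximum norm unless stated otherwise. Write $\Lambda(x,r)$ for the box of radius $r$ around $x$, and $\Lambda(r):=\Lambda(0,r)$.

For $c\in\mathbb Z^5$ define the *simplex*, the *type* of a site in it, and the *shell* by
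$$T_c:=\{x\in\mathbb L:x\ge c\},\qquad I_c(x):=\{i:x_i=c_i\},\qquad S_c:=\{x\in T_c:I_c(x)\neq\emptyset\}.$$
Their *size* is $n:=-\sum c_i$.

Put $y:=x-c$. The facet $\{y_5=0\}$ splits according to the value $a=y_1+y_2$ into rectangles
$$(y_1,y_3)\in[0,a]\times[0,b],\qquad a+b=n .$$
The indices $1,2,3,4$ in a type indicate the left, right, bottom and top sides.

Consider a program which, on input $\nu=1,2,\dots$, prints a positive integer $m_\nu$ in unary and halts after $t_\nu$ steps. Its *schedule* is
$$n_\nu:=2^{n_{\nu-1}+t_\nu}\quad(\nu\ge1),\qquad\text{where }n_0:=100 .$$
The schedule ends at the first input, if any, on which the program fails to behave in this way. A pair $(a,b)$ with $n=a+b$ is *rejected* iff $n\ge100$, $b\le a\le2b$, and one of the following holds:

- $n$ is not in the schedule;
- $n=n_\nu$ and $a=n/2+k\lceil\sqrt n\rceil$ for some $1\le k\le m_\nu$.

Since $m_\nu\le\log_2n_\nu$, exactly $m_\nu$ pairs with sum $n_\nu$ are rejected.

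**Lemma 11.** *From the program one can compute a finite set of tiles, with rules for adjacent tiles and rules depending on the sides on which a tile lies, such that $[0,a]\times[0,b]$ can be tiled iff $(a,b)$ is not rejected. It can always be tiled if the corner $(0,b)$ is left empty.*

*Proof.* A multitape machine decides rejection in time $O(a)$ from unary input with $b\le a$. It converts to binary and then runs the program for at most $\log_2n$ steps on each relevant input. The implied constant is computable from the program.

Encode its space-time diagram by tiles in the usual way [5]. A diagonal signal from $(0,b)$ marks column $b$ of the bottom row, which thereby holds the input. Each column stores a fixed number of tape cells, and each row a fixed number of consecutive configurations. States and scanned symbols are copied along the row. The machine accepts if the mark is missing or if space runs out.

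Choose the two fixed numbers so that the run is completed whenever $b\le a\le2b$. These rules always have a solution, and they determine the run. Finally, forbid the rejecting state at the corner $(0,b)$. ∎

#### 5.2.2 Labels and switches

A *label* consists of a nonempty type $I\subsetneq\{1,\dots,5\}$ other than $\{1,2,3,4\}$ and, if $5\in I$, a tile permitted on the sides $I\setminus\{5\}$. The excluded type ensures that no shell can be labelled completely. The *exits* of a label at $x$ are the links to $x+e_i-e_j$ with $j\in I$.

Labels with types $I,I'$ at sites $x,x'$ within distance 2 *conflict* unless all of the following hold, also with their roles exchanged:

- (L1) If $x=x'$, the labels are equal.
- (L2) For $i\in I$ we have $x_i'\ge x_i$, with equality iff $i\in I'$.
- (L3) If both carry tiles and $x'-x$ is $e_1-e_2$ or $e_3-e_4$, the tiles obey the horizontal or vertical rule respectively.

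**Model 12** (the graph $G$). Place a node, the *hub*, at every site. Replace every link by a chain of nodes between its two hubs. Consecutive nodes of a chain form a *switch*. The chain has one switch for each label, at either end of the link, which has the link as an exit.

For every two switches with conflicting labels add a gate. Identify its first pair with terminals of the two nodes of one switch, and its second pair with terminals of the two nodes of the other. Every terminal serves one gate.

All switches on a link conflict with each other, and $G$ is connected and $\mathbb Z^4$-periodic.

We locate, periodically, each hub at its site, each other node at an end of its link, and each gate at the site of one of its two labels. Vertices inherit these locations, with terminals counted as parts of nodes. Distances between vertices refer to their locations, so adjacent vertices are within distance 3. A path using at most one gate has diameter at most 6. Hence:

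- (G1) A path of diameter greater than 6 crosses some node between two distinct terminals.

#### 5.2.3 The labelling of a model

Fix a model in $\mathcal C_{p_-}(G)$. In each gate select a pair as in proposition 8(a). A switch is *armed* iff it is selected in none of its gates. Give a site the label of any armed switch belonging to it. No two armed switches conflict, so this defines a **deterministic**, conflict-free labelling of a set $\Sigma\subseteq\mathbb L$. Write $I(x)$ for the type at $x\in\Sigma$.

A node *fails* iff it has no core. A gate fails iff the giants of its selected pair are not joined within it. A site is *bad* iff a node or gate located within distance 5 fails, and *good* otherwise. Each link has at most one armed switch. Hence:

- (G2) Suppose that a link has an end within distance 2 of a good site. Then the core of each of its nodes is joined to the core of one of its hubs. The two hub cores are joined unless the link is an exit of a labelled site.

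Badness of a site depends only on vertices within distance 8. Choose $\delta$ in propositions 8 and 10 small in terms of the number of nodes and gates per site. We then obtain
$$\mathbb P(\text{all sites of }Z\text{ are bad})\le\beta^{|Z|} \tag{3}$$
for all finite $Z$. Here $\beta$ is a sufficiently small absolute constant, and all requirements on it below are independent of the program. Thus $G$ is computable from the program.

### 5.3 General tools for labellings

Make $\Sigma$ a graph by keeping those links whose ends have intersecting types. Make each shell a graph in the same way. Write $\Sigma(x,t)$ for the ball in the graph metric of $\Sigma$.

A *step* from $x\in\Sigma$ leads to $x+e_i-e_j$, where $j\notin I(x)$ and $I(x)\ne\{i\}$. By (L2), the neighbours of $x$ in $\Sigma$ are the labelled sites reached by steps. Call $x$ a *rim site* iff some step reaches an unlabelled site. A site $x$ of a shell $S_c$ is a *defect* of that shell iff it is unlabelled or $I(x)\neq I_c(x)$.

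We use two standard geometric facts.

- (S1) In $\mathbb L$ or in a shell, let $Z$ be connected and let $U$ be a component of its complement. Then the sites of $U$ adjacent to $Z$ form a connected set.
- (S2) There is a constant $C_0\ge1$ such that, in every shell, the graph distance is at most $C_0$ times the distance. Moreover, for every connected subset $Z$ of the shell, the sites farther than $C_0|Z|$ from $Z$ lie in one component of its complement.

For (S1), these graphs are 1-skeleta of simply connected complexes with triangular 2-faces, so the argument of [18] applies. For (S2), radial projection maps the boundary of a simplex onto a round 3-sphere with bounded distortion, and the complement of a spherical cap is connected.

#### 5.3.1 Away from the rim

A *$j$-descent* is a path in $\Sigma$ along which the $j$-th coordinate, its *level*, drops at each step. Away from the rim it can be continued exactly as long as $j$ is absent from the type.

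**Lemma 13.**

(a) *Let $\Sigma(x,20t)$ contain no rim site, where $t\ge1$. If one maximal $j$-descent starting in $\Sigma(x,t)$ ends at a level $c_j\ge x_j-t$, then all do. For the remaining $j$ choose any integer $c_j<x_j-t$. Then $\Sigma(x,t)$ is the ball of radius $t$ around $x$ in $S_c$, with types $I_c$, and $S_c$ has size at least $t/C_0$.*

(b) *Let $l\notin I(x)$. If the component of $x$ in the slice $\{w\in\Sigma:w_l=x_l\}$ is finite and has no rim site, then it is a whole slice of a shell $S_c$, with types $I_c$.*

*Proof.* We show the following by induction on $s$. If $w$ has a maximal $j$-descent of length $s$, then all maximal $j$-descents from $w$, and from its neighbours on the same level, have length $s$. For $s=0$ this is (L2).

Let $s\ge1$. Two first steps $w+e_i-e_j$ and $w+e_{i'}-e_j$ are neighbours unless $I(w)=\{i,i'\}$. In that case both are neighbours of $w+e_{i''}-e_j$ for a further index $i''$. The induction hypothesis therefore settles the claim for $w$.

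If $w'$ is a neighbour on the same level, take $k\in I(w)\cap I(w')$ and $i\notin\{j,k\}$. Adding $e_i-e_j$ to both sites gives neighbours again. This settles the claim for $w'$.

For $s\le2t$ and $w\in\Sigma(x,t)$, the induction stays inside $\Sigma(x,20t)$. An edge which changes the level is a descent step in one direction. Hence the final level is constant on $\Sigma(x,t)$.

The types there are thus $I_c$, and the two balls agree because there is no rim. The ball misses the vertex of type $\{1,2,3,4\}$, which gives the bound on the size.

For (b), the same proof works with all indices different from $l$, and all descents end by finiteness. ∎

The *halo* of a finite connected set $Z\subset\mathbb L$ of bad sites is the set of sites within distance $100C_0^2|Z|$ of $Z$. By (3), a given site lies in the halo of such a set of cardinality $s$ with probability at most $(C\beta)^s$. The next lemma holds for any choice of bad sites.

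**Lemma 14.** *Let $U\subseteq\Sigma$ contain the rim, and let $x'\in U$ be nearest to $x$ in the graph $\Sigma$. If neither $x$ nor $x'$ lies in a halo, then they are connected in $\Sigma$ through good sites.*

*Proof.* On a geodesic from $x$ to $x'$, let $z$ be the last site so connected to $x$, and suppose $z\ne x'$. The next site $u$ is bad. Let $Z$ be its component among the bad sites of $\Sigma$. It is finite, since otherwise halos would cover everything. Let $z'$ follow the last visit of the geodesic to $Z$.

Both $x$ and $x'$ are farther than $100C_0^2|Z|$ from $Z$, and $x'$ is also nearest to $u$. By lemma 13, $\Sigma(u,5C_0^2|Z|)$ is a ball in a shell. Within it, both $z$ and $z'$ have paths avoiding $Z$ that lead farther than $C_0|Z|$ from $Z$.

By (S2) and (S1), $z$ and $z'$ are connected through neighbours of $Z$. These are good, contradicting the choice of $z$. ∎

#### 5.3.2 Patches and rigidity

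Given a box $\Lambda$, the *targets* are the rim sites and the sites of $\Sigma\setminus\Lambda$. An *$M$-patch in $\Lambda$* is a connected set $X\subseteq\Sigma$ such that:

- $X$ contains no target;
- exactly $M$ edges of $\Sigma$ leave $X$;
- the outer end of each such edge is connected to a target in $\Sigma\setminus X$.

Let $\partial X$ be the set of inner ends. Lemma 13(a) excludes finite components without a rim, so $M\ge1$.

**Lemma 15.** *At most $C^M$ $M$-patches in $\Lambda$ contain a given site $x$.*

*Proof.* We follow Easo, Severo & Tassion [7]. Run an auxiliary independent bond percolation on $\Sigma$ with a fixed parameter $u<1$ close to $1$. Apply lemma 14 with the ends of closed edges as bad sites. It shows that every site of a patch $X$ is connected within $X$ to $\partial X$ with probability at least $1/2$.

Choose a maximal sequence $z_1=x,z_2,\dots$ in $X$ in which each later term is connected within $X$ to the set of its predecessors with probability in $[u/4,1/4]$. By maximality, connectedness of $X$ and Harris' inequality, every site of $X$ is connected to the sequence with probability above $1/4$.

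Each term is connected to $\partial X$ but to no predecessor with probability at least $1/4$. At most $M$ terms can do this simultaneously, so there are at most $4M$ terms.

By Harris' inequality, with probability at least $(u/4)^{5M}(1-u)^M$ the cluster of $x$ contains $\partial X$ and lies in $X$. On this event, $X$ is the union of that cluster and the adjacent target-free components of its complement. The events for different $X$ are therefore disjoint. ∎

**Proposition 16.** *Let $x$ belong to an $M$-patch $X$ and have distance at least $D\ge CM$ from $\partial X$. Then there is a shell of size at least $D/C$ such that all but $(3M+3)^4$ of its sites are non-defects lying in $X$, and $x$ is one of these.*

*Proof.* We have $\Sigma(x,D)\subseteq X$. By lemma 13(a), $\Sigma(x,D/20)$ contains a flat piece of radius $D/C$ of a single facet, say of type $\{k\}$. Call a slice $\{w_l=\text{const}\}$ *clean* iff it misses $\partial X$. Choose $z$ in the flat piece, farther than $M$ from its border, such that its four slices with $l\ne k$ are clean.

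In a clean slice, the component of a site of $X$ stays in $X$. Lemma 13(b) therefore applies and yields numbers $c_i$ for $i\neq l$. Two such components through a common site, in directions $l$ and $l'$, share the boundary of a possibly degenerate triangle. For $i\ne l,l'$, the minimum of the $i$-th coordinate on this triangle is $c_i$. So the two sets of numbers agree where both are defined.

The four slices through $z$ thus determine a vector $c$. We can descend from $z$ within these slices, so $c$ is admissible in lemma 13(a) with $t=D/20$. Hence $x$ is a non-defect of $S_c$, whose size $n$ is at least $D/C$.

For $s\ge1$, call the slice $(l,s):=\{w_l=c_l+s\}$ *confirmed* iff all its sites in $S_c$ are non-defects in $X$. Suppose that $(l,s)$ and $(l',s')$ are confirmed and $(l'',s'')$ is clean, with three distinct directions and $s+s'+s''\le n$. The three slices then have a common site in $S_c$, and the agreement just noted confirms $(l'',s'')$.

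The four confirmed slices through $z$ have values $s\ge M+1$ with sum $n$. So all clean slices with $s\le M+1$ are confirmed, and there is one in every direction. Consequently all clean slices with $s\le n-2M-2$ are confirmed. A site in no confirmed slice has at most $3M+3$ possible values for each coordinate. ∎

A shell of size $n\ge100$ is *nearly complete* iff it has at most $n^{1/10}$ defects.

**Lemma 17.**

(a) *A nearly complete shell has size $n=n_\nu$ for some $\nu\ge1$. It has $m_\nu$ defects at mutual distances at least $\sqrt n/2$.*

(b) *If $S_c\neq S_{c'}$ are nearly complete and of size $n$, then every site of $T_c\cap T_{c'}$ is within distance $2n^{1/10}$ of a site of $S_c\cap S_{c'}$ which is a defect of one of them. A box of radius $r$ meets at most $C(1+r/n)^4$ such simplices.*

*Proof.* Each rejected rectangle contains a defect, and an unscheduled size has at least $n/6-1$ of them. This gives (a).

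For (b), the intersection, if nonempty, is a simplex of some size $n'$. Choose $j,k$ with $c_j<c'_j$ and $c_k>c_k'$. The face $\{x_j=c'_j,\ x_k=c_k\}$ of the intersection has more than $n'$ sites. Each has different types in the two shells, so $n'\le2n^{1/10}$.

The central parts of the simplices are therefore disjoint, and a volume count gives the last claim. ∎

### 5.4 The shape of finite clusters

#### 5.4.1 Obstacles

A *membrane* is a finite component of the good sites of $\Sigma$ which contains no rim site. An *obstacle* is a halo or a membrane.

Given a membrane inside a box, add the adjacent target-free components of its complement. The result is an $M$-patch all of whose outer ends are bad. By (3), a fixed $M$-patch has this property with probability at most $\beta^{M/20}$.

**Lemma 18.** *Let $\eta(\ell)$ be the supremum, over boxes of radius $100\ell$, of the probability that the box contains an obstacle of diameter at least $\ell\ge1$. Then $\eta(\ell)\le C\beta^{1/20}$. If $\ell$ is large and no $n_\nu$ lies in $[\sqrt\ell,\ell^2]$, then $\eta(\ell)\le\exp(-\ell^\kappa)$.*

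*Proof.* Halos contribute at most $C\ell^4\sum_{s\ge\ell/C}(C\beta)^s$.

We claim that the box contains at most $C^M$ $M$-patches of diameter at least $\ell$. If $\ell$ is bounded or $M>\ell^{1/100}$, this follows by summing lemma 15 over the sites of the box.

Otherwise such a patch has a site at distance at least $\ell/(3M)$ from $\partial X$. Proposition 16 yields a nearly complete shell whose size lies between $\ell/(CM)\ge\sqrt\ell$ and $C\ell$. At most one scheduled size is in this range, and lemma 17 leaves at most $CM^4$ shells. The patch contains one of any $(3M+3)^4+1$ prescribed sites of its shell. Lemma 15 now proves the claim.

Sum $C^M\beta^{M/20}$ over $M\ge1$. Under the additional hypothesis, only $M>\ell^{1/100}$ can contribute. ∎

Assume from now on that the schedule is infinite, and put $R_\nu:=n_\nu^{100}$. Let $\nu$ be large and let $L$ be an integer with $R_{\nu-1}/2<L\le2R_\nu$. Write $n:=n_\nu$, and let $\sigma$ be the largest power of ten not exceeding $\min(L,n)^{1/10}$. Then $n_{\nu-1}^9\le\sigma$ and $L\le\sigma^{1001}$.

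Let $\Omega(\nu,L)$ be the event that the following hold:

- (Ω1) Every connected bad set whose halo meets $\Lambda(L^2)$ has at most $\sigma^{1/100}$ sites.
- (Ω2) Every membrane inside $\Lambda(L)$ lies in an $M$-patch in $\Lambda(L)$ with $M\le\sigma^{1/100}$.
- (Ω3) No path of $\mathbb L$ in $\Lambda(2L^2)$ with diameter greater than $2\sigma$ stays within distance 20 of obstacles of diameter at most $\sigma$.

**Lemma 19.** $\mathbb P(\Omega(\nu,L))\ge1-\exp(-L^\kappa)$.

*Proof.* For (Ω1) and (Ω2), use a union bound and lemma 15. For (Ω3) we use a recursion in the manner of Gouéré [8].

Let $\pi(\ell)$ be the supremum over $x$ of the probability that some path from $\Lambda(x,\ell)$ to the complement of $\Lambda(x,2\ell)$ stays within distance 20 of obstacles of diameter at most $\ell$. This event depends only on the bad sites in $\Lambda(x,3\ell+25)$.

A crossing at scale $10\ell$ either uses an obstacle of diameter above $\ell$, or contains two crossings at scale $\ell$. Their centres can be taken from a bounded net and at least $8\ell$ apart. So, for $\ell\ge100$,
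$$\pi(10\ell)\le C\pi(\ell)^2+\eta(\ell).$$

Every obstacle contains or touches a bad site, so $\pi(100)=O(\beta)$. For small $\beta$, lemma 18 and induction give $C\pi(\ell)\le1/4$ at all larger powers of ten.

Between $\sqrt\sigma$ and $\sigma$, the second bound of lemma 18 applies. Repeated squaring then yields $\pi(\sigma)\le\exp(-\sigma^\kappa)$. Take a union bound over $\Lambda(2L^2)$. ∎

#### 5.4.2 Walls

Let $K$ be a union of open clusters of $G$. Put $g(x):=1$ if the hub at $x$ has a core lying in $K$, and $g(x):=0$ otherwise. A *wall site* is a good labelled site such that $g$ jumps along one of its exits.

**Lemma 20.** *Let $x$ be a wall site. Then $g$ jumps along all exits of $x$, the site $x$ is not a rim site, and its good neighbours in $\Sigma$ are wall sites.*

*Proof.* The far ends of the exits are unlabelled by (L2), and they form a connected subset of $\mathbb L$. By (G2), $g$ is constant on them.

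Let $x'=x+e_i-e_j$ be reached by a step. Choose $k\in I(x)\setminus\{i\}$ and put $v:=e_l-e_k$ with $l\neq k$. Both $x+v$ and $x'+v$ are unlabelled by (L2), so $g(x+v)=g(x'+v)$. The link $xx'$ is not an exit of a labelled site, so $g(x)=g(x')$.

Thus $g$ jumps between $x'$ and $x'+v$. By (G2), $x'$ is labelled and this link is one of its exits. ∎

**Proposition 21.** *On $\Omega(\nu,L)$ there is a set $W$ of sites, containing a good site of $\Lambda(\sigma^4)$, with the following properties.*

(a) *Every open path in $\Lambda(L^2/2)$ of diameter at least $\sigma^4$ is joined to the core of the hub at some site of $W$ within distance 20 of the path.*

(b) *Let $K$ be located in $\Lambda(L-1)$. There is a family $\mathcal F$ of nearly complete shells of size $n$ in $\Lambda(CL)$ such that, on $W$, the function $g$ is the indicator of the union of their simplices.*

(c) *Let $S\in\mathcal F$. Every site of $S$ which lies in no halo and is farther than $\sigma^2$ from the defects of $S$ belongs to a membrane.*

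*Proof.* Let $\mathcal S$ consist of the nearly complete shells of size $n$ which have more than half of their sites in $\Lambda(L)$. Let $J$ be the set of their defects. If $\mathcal S\neq\emptyset$, then $n\le CL$ and hence $n^{1/10}\le C\sigma$. By lemma 17, a box of radius $n$ contains at most $C\sigma$ sites of $J$.

Call a site *clear* iff it is farther than $\sigma^2$ from $J$ and lies in no obstacle of diameter at most $\sigma$ that meets $\Lambda(L^2)$. By (Ω1), clear sites of $\Lambda(L^2)$ lie in no halo and are good. By lemma 17(b), a clear site lies in at most one simplex of $\mathcal S$.

*Construction of $W$.* Let $W_0$ be the infinite component of the set of sites whose whole 20-neighbourhood is clear. Let $W$ be the 20-neighbourhood of $W_0$. It is connected and consists of clear sites.

By (Ω3) and the bound on $J$, connected sets that stay within distance 20 of non-clear sites have diameter at most $C\sigma^3$. By (S1), so do the components of $\mathbb L\setminus W_0$. In particular, $W$ meets $\Lambda(\sigma^4)$.

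A path as in (a) therefore passes within distance 3 of $W_0$. By (G1) it crosses a node within distance 12 of $W_0$, and so meets the core of that node. Now (G2) gives (a).

*Every jump within $W$ crosses a shell.* Suppose that $g$ jumps along a link with clear ends. By (G2), the link is an exit of a wall site $x$. By lemma 20, $x$ lies in a membrane inside $\Lambda(L)$. This membrane has diameter above $\sigma$, since $x$ is clear.

Take its patch $X$ from (Ω2), and follow the membrane from $x$ to distance $\sigma/2$. This path avoids $J$ and contains a site at distance at least $\sqrt\sigma$ from $\partial X$. By proposition 16, that site is a non-defect of a shell with at most $C\sigma^{1/25}$ defects and with size in $[\sqrt\sigma/C,CL]$. The shell is nearly complete, and its size lies strictly between $n_{\nu-1}$ and $n_{\nu+1}$. So it belongs to $\mathcal S$.

The neighbours in $\Sigma$ of a non-defect lie on the same shell. Tracing the path back shows that $x$ is a non-defect of this shell. Hence the link leaves its simplex.

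*One jump propagates over the shell.* Let $\mathcal F$ consist of the shells $S\in\mathcal S$ which contain a clear wall site $x$. Let $x'\in S$ be as in (c). We claim that $x$ and $x'$ are connected in $S$ through good non-defects.

Otherwise (S1) provides a connected separating set $Z$ of bad sites and defects. By (S2), one of $x,x'$ is within distance $C_0|Z|$ of $Z$. If $Z$ contains no defect, that site lies in a halo. If $Z$ contains a defect, then $|Z|\le C\sigma^{1.01}$ by (Ω1), and that site is within distance $\sigma^2$ of a defect. Both cases are excluded.

By lemma 20, $x'$ is a wall site and lies in a membrane. This proves (c). It also shows that $g$ jumps along every link with clear ends that leaves the simplex of $S$.

Such a link cannot enter another simplex of $\mathcal S$, because its far end is unlabelled. So $g$ and the indicator in (b) have the same jumps within $W$. Both vanish far away, which proves (b). ∎

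### 5.5 Lower bound on $p_{max}$

Let $A_\nu(z)$ be the event that no open path leads from $\Lambda(z,n_\nu/100)$ to the complement of $\Lambda(z,R_\nu)$. It depends only on the edges of a finite annulus. Define
$$B_\nu(p):=\max\{\mathbb P(A_\nu(0)):\mathbb P\in\mathcal C_p(G)\}.$$

**Lemma 22.** *There is a $\rho=\rho(G)>0$ with $B_\nu(p)\ge\rho^{m_\nu}$ for all $\nu$ and all $p\le p_*$.*

*Proof.* Centre a simplex of size $n_\nu$ at the origin, up to rounding. By lemma 11, its shell has a conflict-free labelling which omits only $m_\nu+1$ sites: one vertex, and one corner of each rejected rectangle.

Colour the hubs in the simplex black and the others white. Along each link leaving the simplex, change the colour of the nodes once. Do so at the switch of the assigned label, or at any switch if the site was omitted. Keep all other links monochromatic.

Apart from $O_G(m_\nu)$ exceptions, every gate now has a monochromatic pair. Give these gates independent models from proposition 8(b), open all other edges, and apply $(p_+-p_*)$-thinning. With probability at least $\rho^{m_\nu}$, all edges of the exceptional gates are closed. Then no black node is joined to a white one, and $A_\nu(0)$ occurs. ∎

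We now choose the program. Given the sequence $(r_m)$, consider the following procedure, whose inputs are a program and an index.

- On index $1$, print $1$.
- On index $\nu+1$, build the graph of the given program and run that program on $1,\dots,\nu$. Put $m:=m_\nu$. Print $m+1$ if
$$\sum_{\nu'\le\nu:\ m_{\nu'}=m}B_{\nu'}(r_m)\ge1,$$
and print $m$ otherwise.

The inequality is decidable by Tarski's theorem. Kleene's recursion theorem [14] effectively provides a program which computes the output of this procedure applied to itself. By induction it halts on every input. From now on $G$ is the graph of this program.

By lemma 22, each value $m$ is kept only finitely often. Therefore
$$1\le\sum_{\nu:\ m_\nu=m}B_\nu(r_m)\le2\qquad\text{for every }m\ge1. \tag{4}$$

**Proposition 23.** $p_{max}(G)\ge\limsup r_m$.

*Proof.* If $p<\limsup r_m$, then (4) and monotonicity give $\sum_\nu B_\nu(p)=\infty$. The annuli are disjoint. Place independent optimal models on them and open all other edges. By the Borel–Cantelli lemma, infinitely many $A_\nu(0)$ occur almost surely, and then all clusters are finite. ∎

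### 5.6 Upper bound on $p_{max}$

#### 5.6.1 The effect of thinning

**Proposition 24.** *For $\varepsilon>0$ there is a $\gamma=\gamma(G,\varepsilon)>0$ such that, for $r\in[p_-,p_*]$, $p\ge r+\varepsilon$ and large $\nu$,*
$$B_\nu(p)\le C(1+\gamma)^{-m_\nu/2}B_\nu(r)+\exp(-n_\nu^\kappa).$$

*Proof.* Fix a model in $\mathcal C_p(G)$ and its labelling. Write $A:=A_\nu(0)$, $m:=m_\nu$ and $L:=2R_\nu$. Then $\sigma$ is comparable to $n^{1/10}$.

On $A\cap\Omega(\nu,L)$, apply proposition 21 to the union of the clusters meeting $\Lambda(n/100)$. Some shell of $\mathcal F$ has a simplex which meets this box. By lemma 17 there are at most $C$ candidates, and they are deterministic. Fix one of them, $S=S_c$.

*Step 1: the holes have deterministic positions.* Let $d_1,\dots,d_m$ be the defects from lemma 17(a). Since $S$ has at most $10\sigma$ defects, there is a site $x_k\in S$ within distance $C\sigma^3$ of $d_k$ and farther than $\sigma^2$ from all defects. We claim that its graph distance in $\Sigma$ to the rim is $O(\sigma^3)$.

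Otherwise, for a large multiple $t$ of $\sigma^3$, lemma 13 identifies $\Sigma(x_k,t)$ with a ball in a shell $S_{c'}$. The simplex $T_c\cap T_{c'}$ contains $\Sigma(x_k,\sigma^2)$, so it has size at least $\sigma^2/C$.

Let $w$ be the first defect on a geodesic of $S$ from $x_k$ to $d_k$. It lies on both shells, and some index $j$ belongs to exactly one of $I_c(w)$ and $I_{c'}(w)$. It shares a facet $l$ with its predecessor, so $w_l=c_l=c'_l$.

Consider the triangular face $\{x_j=w_j,\ x_l=w_l\}$ of $T_c\cap T_{c'}$. At least $\sigma^2/C$ of its sites lie in $\Sigma(x_k,t)$. Their types come from $S_{c'}$, so all of them are defects of $S$. This is too many, and the claim follows. Let $x'_k$ be a rim site nearest to $x_k$ in $\Sigma$.

*Step 2: at least half of the plugs are small.* If $S\in\mathcal F$, then for every $k$ one of $x_k,x_k'$ lies in a halo. Indeed, otherwise proposition 21(c) puts $x_k$ in a membrane, while lemma 14 connects it to the rim through good sites.

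For a constant $s$, let $F_k$ be the event that $x_k$ or $x'_k$ lies in the halo of a set $Z$ with $|Z|\le s$. Define $H_k$ in the same way with $s<|Z|\le\sigma$. For small $\beta$,
$$\mathbb P(F_k)\le1/10,\qquad\mathbb P(H_k)\le2^{-s}.$$
For different $k$ these events depend on disjoint, distant vertex sets, since $\sqrt n\gg\sigma^3$.

Choose $s=s(G)$ so that at least half of the $H_k$ occur with probability at most
$$2^m2^{-sm/2}\le(\rho/2)^m\le2^{-m}B_\nu(r).$$
Let $F$ be the event that at least half of the $F_k$ occur. By (Ω1) and lemma 19, it remains to bound $\mathbb P(A\cap F)$.

*Step 3: thinning replaces small plugs.* Let $E_k$ be the set of edges meeting the vertex set on which $F_k$ depends. These sets are disjoint, and their sizes are bounded in terms of $G$. An $\varepsilon$-thinning closes all of $E_k$ with probability at least some $\gamma\in(0,1/2]$, independently over $k$.

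For $Y\subseteq\{1,\dots,m\}$, let $A^Y\supseteq A$ be the event that $A$ occurs after closing all $E_k$ with $k\in Y$. By 1-independence, $A^Y$ and the events $F_k$, $k\in Y$, are independent. Hence
$$\mathbb P(A^Y)\ge10^{|Y|}\,\mathbb P\Big(A^Y\cap\bigcap_{k\in Y}F_k\Big)\ge\mathbb E\Big[\mathbf 1_A\prod_{k\in Y}10\cdot\mathbf 1_{F_k}\Big].$$

The thinned model lies in $\mathcal C_r(G)$. Averaging over a random $Y$ of density $\gamma$ gives
$$B_\nu(r)\ge\mathbb E\Big[\mathbf 1_A\prod_{k=1}^m(1-\gamma+10\gamma\mathbf 1_{F_k})\Big]\ge\big((1+9\gamma)(1-\gamma)\big)^{m/2}\,\mathbb P(A\cap F).$$
We have $(1+9\gamma)(1-\gamma)\ge1+\gamma$. Summing over the candidates for $S$ completes the proof. ∎

#### 5.6.2 An infinite cluster

**Proposition 25.** $p_{max}(G)\le\limsup r_m$.

*Proof.* Let $p>\limsup r_m$ and fix a model in $\mathcal C_p(G)$. Proposition 24 and (4) give
$$\sum_\nu B_\nu(p)<\infty .$$

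Choose sets $\mathcal Z_\nu\subseteq\Lambda(2n_\nu)$ of at most $C$ sites, containing $0$, such that every site of $\Lambda(2n_\nu)$ is within distance $n_\nu/100$ of $\mathcal Z_\nu$. By periodicity of $G$, each $A_\nu(z)$ has probability at most $B_\nu(p)$. By lemma 19 and the Borel–Cantelli lemma, there is almost surely a large $\nu_0$ such that, for all $\nu\ge\nu_0$:

- no event $A_\nu(z)$ with $z\in\mathcal Z_\nu$ occurs;
- all events $\Omega(\nu,L)$ occur.

Since $A_{\nu_0}(0)$ fails, some cluster $K$ meets $\Lambda(n_{\nu_0}/100)$ and leaves $\Lambda(R_{\nu_0})$. Suppose that $K$ is finite. Let $L$ be minimal such that $K$ is located in $\Lambda(L-1)$. Choose $\nu>\nu_0$ with $R_{\nu-1}/2<L\le R_\nu/2$.

We have $n_{\nu_0}\le\sigma$ and $L\ge\sigma^{10}$. So $K$ contains a path of diameter at least $\sigma^4$ inside $\Lambda(2\sigma^4)$. By proposition 21(a), $g=1$ at some site of $W\cap\Lambda(3\sigma^4)$. By proposition 21(b), this site lies in a simplex $T$ of size $n=n_\nu$ with $g=1$ throughout $T\cap W$.

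The simplex $T$ contains $\Lambda(z,n/20)$ for some $z\in\mathcal Z_\nu$. Since $A_\nu(z)$ fails, an open path starts in $\Lambda(z,n/100)$ and leaves $\Lambda(z,R_\nu)\supseteq\Lambda(L)$. By proposition 21(a), an initial segment of this path is joined to a hub core in $T\cap W$. The whole path therefore belongs to $K$, contradicting the choice of $L$. Hence $K$ is infinite. ∎

Propositions 23 and 25 prove theorem 4.

### 5.7 A comment on the scope

The interval $[7/10,3/4)$ enters only through (1), and its left end has not been optimized. Its right end is intrinsic to the method. For $p\ge3/4$ every finite path is open with positive probability [11, 16], so no network satisfies proposition 8(b).

Our graphs have large degrees and many vertex orbits. The theorems do not determine $p_{max}(\mathbb Z^2)$, and they do not decide whether it is computable. They show that a method converging to it cannot extend to all lattices. We do not know whether uncomputable critical values occur in dimensions two and three, above $3/4$, or for dependence ranges $k\ge2$.
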